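# Onset of the transverse flux in a strongly pinned Bose glass: exact critical field and exponent ζ = 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** The breakdown of the transverse Meissner effect (TME) is studied for hard-core flux lines on columnar defects of random strength in (2+1) dimensions, in the limit of small kink fugacity. We prove that (i) the transverse induction $B_\perp$ vanishes up to a critical field, which is given exactly by the free energy of a directed polymer, and is positive beyond it; (ii) when the density of pinning energies is nonzero at the chemical potential, $B_\perp$ grows at most linearly, which excludes a square-root onset; (iii) for exponentially distributed pinning energies the critical field has a closed form and $B_\perp=(H_\perp-H_{\perp c})^{2+o(1)}$. The bulk exponent of this model is therefore $\zeta=2$, rather than the value $3/2$ of the commensurate-incommensurate scenario.

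---

Flux lines localized on parallel columnar defects form a Bose glass (BG). Nelson and Vinokur [1] predicted that they stay locked to the columns until the transverse field reaches a value $H_{\perp c}$. In the boson description this field is an imaginary vector potential [2]. Beyond the threshold, chains of kinks cross the sample and $B_\perp\sim(H_\perp-H_{\perp c})^\zeta$. Treating the chains like the walls of a commensurate-incommensurate (CIC) transition, Hwa, Nelson and Vinokur [3] estimated $\zeta=1/2$ in (1+1) dimensions and $\zeta=3/2$ in (2+1) dimensions.

Ta Phuoc *et al.* [4] obtained transport evidence for the TME in irradiated Bi$_2$Sr$_2$CaCu$_2$O$_8$. They fitted the linear resistance above the critical angle with the exponent $1/2$, although their crystal is a bulk sample. Refael, Hofstetter and Nelson [5] later found $\zeta=1$ for hard-core lines in (1+1) dimensions, which are free fermions. They questioned both CIC estimates and left the bulk exponent open. Related tilted models have been treated by approximate methods [6], but we know of no exact value of $\zeta$ for a disordered (2+1)-dimensional system. The free-fermion mapping is not available there.

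In this letter we determine the critical field and the exponent in (2+1) dimensions for strong pinning. Two inequalities reduce the many-line problem to the study of one directed polymer. We use them first to locate the transition for general disorder, and then to obtain $\zeta$ for a solvable distribution.

The columns occupy the sites of a periodic $L\times L$ square lattice. Each holds at most one line, and $H_\perp$ points along the lattice diagonal. A sample of thickness $\beta$ has partition function $\mathrm{Tr}\,e^{-\beta\mathcal H}$, where [1,2,5]

$$\mathcal H=\sum_x\varepsilon_x n_x-t\sum_x\sum_{i=1,2}\left(e^{h}b^\dagger_{x+e_i}b_x+e^{-h}b^\dagger_xb_{x+e_i}\right).\tag{1}$$

Here the $b_x$ are hard-core bosons, $t$ is the kink fugacity and $h\propto H_\perp$. The pinning energies $\varepsilon_x$, measured from the chemical potential, are independent and identically distributed. Only $\omega_x=|\varepsilon_x|$ will matter, so the filling factor is arbitrary. The free energy gained from kinks is

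$$G=\lim_{\beta\to\infty}\beta^{-1}\ln\mathrm{Tr}\,e^{-\beta\mathcal H}+\sum_x\min(\varepsilon_x,0).$$

The expansion in kinks has positive terms, so $G$ is nonnegative and convex in $h$. It is also even in $h$. With $\mathbb E$ the disorder average, put $p=L^{-2}\mathbb EG$ and $B=\partial p/\partial h$ (right derivative). Then $B\propto B_\perp$.

By *strong pinning* we mean $L\to\infty$ followed by $t\to0$ at fixed $\lambda=te^h$. This is the many-line analogue of the one-way limit of Ref. [7]. Every bound on $p$ or $B$ below holds for both the upper and the lower limit, taken in this order.

A *path* makes steps $e_1$ or $e_2$. We call $x_1+x_2$ the *level* of a site $x$ and $\Delta(x)=x_1-x_2$ its *offset*. Define

$$Z(y,z)=\sum_{\pi:\,y\to z}\ \prod_{x\in\pi\setminus\{y\}}\frac{\lambda_c}{\omega_x},$$

and let $Z_N(y)$ be the same sum over all $N$-step paths from $y$. The constant $\lambda_c$ is fixed by requiring $N^{-1}\mathbb E\ln Z_N\to0$. Such sums also occur in the locator expansion for insulating bosons [8]. The corresponding probability measures on paths are $Q_{y,z}$ and $Q_y$, and $Q_{y,z}(x)$ is the probability of visiting $x$. Finally, let $\delta=\ln(\lambda/\lambda_c)=h-h_c$. Our results are as follows.

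**(I)** *Let $\omega_x$ have a finite mean and a bounded density, with $\mathbb P(\omega_x\le\eta)\ge g_0\eta$ for some $g_0>0$ and all small $\eta$. Then $p=B=0$ for $\delta\le0$ and $B>0$ for $\delta>0$. For small $\delta>0$, $B\le256\,\delta/g_0$.*

**(II)** *Let $\omega_x$ be exponential with mean $W$, and let $\gamma$ be Euler's constant. Then*

$$h_c=\ln\frac{W}{4t}-\gamma,\qquad p=W\delta^{3+o(1)},\qquad B=W\delta^{2+o(1)}\qquad(\delta\to0^+).\tag{2}$$

We begin with an upper bound on $p$. Let $a_x\ge0$ have a finite mean and be given by a translation-covariant rule that depends on the disorder within a finite range. Suppose that for some $N$ and every $y$,

$$\sum_{N\text{-step paths from }y}\ \prod_{x\in\pi\setminus\{y\}}\frac{\lambda}{\omega_x+a_x}\le\frac12.\tag{3}$$

We claim that $p\le\mathbb Ea_0$.

Fix $\kappa>0$ and put $\omega'_x=\omega_x+a_x+\kappa$. Call a column *excited* where its occupation is not the one that minimizes $\varepsilon_xn_x$. This costs $\omega_x$ per unit length. A column is excited over a length at most $\beta$, so replacing $\omega$ by $\omega'$ lowers $G$ by at most $\sum_x(a_x+\kappa)$.

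Each maximal excited interval has a kink entering its column at one end and a kink leaving it at the other. Kinks and intervals therefore link up into closed loops, apart from columns that are excited throughout. Dropping the constraint that loops do not overlap bounds the partition function by $2^{L^2}\exp(\text{total weight of one loop})$. In the weight of a loop, integrate the position of one kink over $\beta$, bound the Boltzmann factor of one interval by 1, and integrate the other lengths over $(0,\infty)$. This gives

$$G\le\sum_x(a_x+\kappa)+\sum_x\omega'_x\sum_{k\ge1}\big[(T_++T_-)^k\big]_{xx},$$

where $T_\pm(x,x\pm e_i)=te^{\pm h}/\omega'_{x\pm e_i}$.

In the row-sum norm, $\|T_+\|\le2\lambda/\kappa$ and $\|T_+^N\|\le1/2$. Hence $\sum_{k\ge0}\|T_+^k\|\le A$, with $A$ independent of $L$, $t$ and the disorder. A closed walk of forward steps has at least $L$ steps, so the terms without $T_-$ sum to $O(2^{-L/N})$. The others sum to at most $A^2\|T_-\|/(1-A\|T_-\|)$, and $\|T_-\|\le2t^2/(\lambda\kappa)$. Letting $L\to\infty$, $t\to0$ and $\kappa\to0$ proves the claim.

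To apply it, choose a set $D$ of sites by a finite-range rule and put $a_x=\omega_x$ on $D$. Let $\nu$ be the number of sites of $D$ on a path, excluding its start. Say that $y$ *fails* if $e^{\delta N}Z_N(y)\,Q_y[2^{-\nu}]>1/2$. Adding $4\lambda$ to $a_x$ on every site within $N$ forward steps of a failing site ensures Eq. (3). Therefore

$$p\le\mathbb E[\omega_0;\,0\in D]+4\lambda(N+1)^2\,\mathbb P(0\text{ fails}).\tag{4}$$

Next we derive a lower bound. Let $J_{xx'}\ge0$ be a conserved flow on the forward bonds, and let $J_x$ be the flow through $x$. We claim that

$$G\ge\sum_{xx'}J_{xx'}\ln\frac{\lambda J_x}{J_{xx'}}-\sum_xJ_x\ln(\omega_x+2J_x).\tag{5}$$

Discard the backward kinks, which lowers $G$, and cut the thickness into periodic slices $m$ of width $\tau$. Let $P$ be the matrix with entries 1 on the diagonal, $e^{-\tau\varepsilon_x}$ from $(x,m)$ to $(x,m+1)$, and $\tau\lambda$ from $(x,m)$ to $(x+e_i,m+1)$. Its permanent sums over nonintersecting lines, so it tends to the partition function as $\tau\to0$. The Schrijver-Gurvits inequality [9] states that for every nonnegative $P$ and doubly stochastic $S$,

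$$\ln\mathrm{per}\,P\ge\sum_{\text{entries}}\big[S\ln(P/S)+(1-S)\ln(1-S)\big].$$

Let $q_x=J_x/(\omega_x+2J_x)\le1/2$. Put $f_x=q_x$ if $\varepsilon_x>0$ and $f_x=1-q_x$ otherwise. On the three kinds of entries take $S=1-f_x$, $f_x-\tau J_x$ and $\tau J_{xx'}$. For small $\tau$ this matrix is doubly stochastic, because $J$ is conserved. The terms of order $\tau^0$ cancel, and those of order $\tau$ give

$$G\ge\sum_{xx'}J_{xx'}\ln\frac{\lambda}{J_{xx'}}+\sum_x\big\{J_x[1+\ln q_x(1-q_x)]-\omega_xq_x\big\}.$$

Since $\ln(1-q_x)\ge-2q_x$, the brace is at least $J_x\ln q_x$. This proves Eq. (5).

To construct a flow, take $N$ even and $z=(N/2,N/2)$. Along every $w$-th lattice diagonal, place the polymer measures $Q_{y,y+z}$ end to end and send a flow $j$ through them. If necessary, close each such chain with a fixed path of fewer than $N$ steps, which has no effect as $L\to\infty$.

The entropy $\sum J_{xx'}\ln(J_x/J_{xx'})$ is concave and homogeneous, hence superadditive in the flow. For a single polymer, which is a Markov chain, it equals $j$ times the path entropy. There are $2/(Nw)$ polymers per site. Writing $Q=Q_{0,z}$, we obtain

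$$p\ge\frac{2j}{Nw}\Big[N\delta+\mathbb E\ln Z(0,z)-\mathbb E\sum_{x\ne0}Q(x)\ln\Big(1+\frac{2J_x}{\omega_x}\Big)\Big].\tag{6}$$

We can now prove (I). Resampling one level changes $\ln Z_N$ or $\ln Z(0,v)$ by at most twice the largest $|\ln\omega|$ involved. By Burkholder's martingale inequality, these logarithms fluctuate by $O(\sqrt N\ln N)$ in every $L^q$ norm. Hence some site $v$ of level $N$ has $\mathbb E\ln Z(0,v)=o(N)$. Joining $v$ to its mirror image gives $\mathbb E\ln Z(0,z)=o(N)$ on the diagonal. For $\delta>0$, take $w=1$, $N$ large and then $j$ small in Eq. (6). This gives $p>0$.

For the opposite bound, note that $Q_0(\pi)$ decreases in each $\omega_x$ with $x\in\pi$. Let $F_\pi$ be an increasing function of these variables. Harris's inequality [10] gives $\mathbb E[Q_0(\pi)F_\pi]\le\mathbb EQ_0(\pi)\,\mathbb EF_\pi$, and so

$$\mathbb E\,Q_0[F]\le\max_\pi\mathbb EF_\pi.\tag{7}$$

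Choose $D=\{x:\omega_x\le\eta\}$ with $\mathbb P(\omega_x\le\eta)=8\delta$. Then $\mathbb EQ_0[2^{-\nu}]\le e^{-4\delta N}$. Outside an event of probability $o(N^{-2})$, we have $Q_0[2^{-\nu}]\le e^{-3\delta N}$ and $Z_N\le e^{\delta N}$, so the origin does not fail. Letting $N\to\infty$ in Eq. (4) gives $p\le8\delta\eta\le64\delta^2/g_0$. By convexity,

$$[p(\delta)-p(0)]/\delta\le B(\delta)\le p(2\delta)/\delta.\tag{8}$$

Both $p$ and $B$ are nonnegative and nondecreasing, so (I) follows.

We turn to (II) and set $W=1$. The sum $Z$ is now the log-gamma polymer. Let $\Psi$ be the digamma function and $\Gamma_\rho$ a gamma variable of shape $\rho$. We use three published facts.

(a) The free energy gives $\lambda_c=e^{\Psi(1/2)}=e^{-\gamma}/4$ [11], which is the first formula in Eq. (2). Suppose $z-y$ has level $n$ and offset $|\Delta|\le n/2$. Then [12]

$$\mathbb P\big(|\ln Z(y,z)+ng(\Delta/n)|\ge vn^{1/3}\big)\le Ce^{-cv},$$

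where $g$ is smooth and even, with $g(0)=0$ and $g''>0$.

(b) For $0<\rho<1$, independent weights on the south and west sides of a quadrant define a stationary solution of

$$Z^\rho(x)=(\lambda_c/\omega_x)\,[Z^\rho(x-e_1)+Z^\rho(x-e_2)].$$

Its ratios across the bonds of any down-right path are independent. The ratio $Z^\rho(x)/Z^\rho(x-e_1)$ has the law of $\lambda_c/\Gamma_{1-\rho}$, and $Z^\rho(x)/Z^\rho(x-e_2)$ has the law of $\lambda_c/\Gamma_\rho$ [11].

(c) For $\rho<\rho'$, two such solutions can be built on the same $\omega$ with the following property. On the vertical line through any given site, the ratios of $Z^\rho$ below that site and those of $Z^{\rho'}$ above it are mutually independent ([13], Theorem B.4).

Fix $0<\alpha<1/20$. Let $R=\delta^{-\alpha}$, and let $N$ be an even integer close to $R^3\delta^{-3/2}$. Constants $c,C>0$ do not depend on $\delta$, which is small. *Negligible* means smaller than every power of $\delta$. Outside an event of negligible probability, all pairs $y\le z$ within distance $\delta^{-2}$ of the origin satisfy

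$$\begin{aligned}|\ln Z(y,z)+ng(\Delta/n)|&\le Rn^{1/3}&&\text{if }|\Delta|\le n/2,\\ \ln Z(y,z)&\le-cn+R&&\text{if }|\Delta|>n/2.\end{aligned}\tag{9}$$

The first line follows from (a). We call pairs of the second kind *steep*. For them, use $Z(y,z)\le Z^\rho(z)/Z^\rho(y)$ with a fixed $\rho$ slightly to the appropriate side of $1/2$. The logarithm of this ratio consists of two sums of independent variables with exponential tails, and its mean is at most $-2cn$. In both cases Eq. (9) implies $\ln Z\le-c\Delta^2/n+Rn^{1/3}$.

The basic estimate says that few sites lie on nearly optimal paths. Call $y$ *$n$-aligned* with $x$ if their level distance $\ell$ lies in $[n,N]$ and $|\Delta(x-y)|\le Rn^{-1/3}\ell$. For $u\ge1$, let $\mathcal K(x;n,u)$ be the event that $Q_{y,z}(x)\ge e^{-u}$ for some $y\le x\le z$, both $n$-aligned with $x$. Then

$$\mathbb P\big(\mathcal K(x;n,u)\big)\le CR^4u^2n^{-2/3}.\tag{10}$$

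The proof adapts the random-walk comparison of Ref. [13]; see also Ref. [14]. Put $s=R^2n^{-1/3}$ and $\rho_\pm=1/2\pm s$. We may assume that $s$ is small, since otherwise Eq. (10) is trivial. We first show that, barring a negligible event,

$$\frac{Z(y,x\pm ke_2)}{Z(y,x)}\ge\frac12\,\frac{Z^{\rho_\pm}(x\pm ke_2)}{Z^{\rho_\pm}(x)}\qquad(1\le k\le n^{2/3})\tag{11}$$

for all $n$-aligned $y\le x$.

Take the upper sign, and write $x'=x+ke_2$ and $v_m=y+m(e_1-e_2)$. Then

$$\frac{Z^{\rho_+}(x')}{Z^{\rho_+}(y)}=\sum_m\frac{Z^{\rho_+}(v_m)}{Z^{\rho_+}(y)}\,Z(v_m,x').$$

By (b), the logarithm of the first factor is a random walk in $m$ with drift $\Psi(\rho_+)-\Psi(\rho_-)\asymp s$. We may assume that it stays within $R\sqrt{|m|}$ of its mean, for all $y$ and $m$. By Eq. (9), every term with $m\le0$ has logarithm at most $CR^2/s+CR\ell^{1/3}\le C'R\ell^{1/3}$. For a small constant $c_0$, the term $m=\lfloor c_0s\ell\rfloor$ has logarithm at least

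$$cc_0s^2\ell-R\sqrt{s\ell}-C(c_0+1/R)^2s^2\ell-CR\ell^{1/3}\ \ge\ c's^2\ell\ \ge\ c'R^4\ell^{1/3}.$$

So the terms with $m>0$ make up at least half of the sum. For these $m$, a path from $y$ to $x$ must meet a path from $v_m$ to $x'$. Exchanging their tails gives

$$Z(y,x')Z(v_m,x)\ge Z(y,x)Z(v_m,x').$$

Multiplying by $Z^{\rho_+}(v_m)$ and summing over $m>0$ yields Eq. (11). The lower sign is treated in the same way, with $m<0$.

On $\mathcal K(x;n,u)$, one of the two bonds leaving $x$ has probability at least $e^{-u}/2$. By symmetry, consider the horizontal one. No parallel bond can then be more than $2e^u$ times as probable. The weight of such a bond is a partition function arriving from $y$ times one leaving for $z$. Apply Eq. (11) to the first factor. To the second apply its point reflection, which involves only sites to the right of $x$ and is therefore independent.

By (c), the bonds above and below $x$ give two independent random walks. Each has steps distributed as $\xi=\ln(\Gamma_{\rho_-}/\Gamma_{\rho_+})$, with independent gamma variables. Neither depends on $y$ or $z$, and both must stay below $u+\ln8$ for $n^{2/3}$ steps.

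The density of $\xi$ is proportional to $e^{\rho_-\xi}/(1+e^\xi)$, so overshoots have uniformly exponential tails. Since $\mathbb Ee^{2s\xi}=1$, optional stopping bounds the probability of staying below the barrier forever by $1-e^{-2s(u+C)}\le C'su$. Since $\mathbb Ee^{s\xi}=\cos\pi s$ and $s^2n^{2/3}=R^4$, a first crossing after step $n^{2/3}$ has negligible probability. Squaring gives Eq. (10).

We now obtain the lower bound in (II) from Eq. (6), with

$$j=\delta R^{-6},\qquad w=\lceil3RN^{2/3}\rceil.$$

By (a), $\mathbb E\ln Z(0,z)\ge-CN^{1/3}=-o(N\delta)$. It remains to show that the last term in Eq. (6) is also $o(N\delta)$.

Let $m$ be the level distance from $x$ to the nearer endpoint, say $0$. When Eq. (9) holds,

$$Q(x)\le e^{-R}\qquad\text{if }m\ge R^4\text{ and }|\Delta(x)|>Rm^{2/3}.\tag{12}$$

To see this, list the levels $m,2m,4m,\dots$ up to $N/2$, followed by $N$. A path through $x$ has a last listed level $m'$ at which $|\Delta|>Rm'^{2/3}$. Let $x'$ be its position there, and $x''$ its position at the next listed level. The offset of $x'$ differs from that of the chord from $0$ to $x''$ by at least $(1-2^{-1/3})Rm'^{2/3}$. Hence $Q_{0,x''}(x')\le\exp(-cR^2m'^{1/3})$. This follows from $g''>0$ if neither piece is steep, and from $m'\ge R^4$ otherwise. Summing over the polynomially many pairs $x',x''$ proves Eq. (12).

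By Eq. (12), different chains barely overlap, and $J_x\le2j$ whenever Eq. (9) holds. Always $J_x\le j(N+1)^2$, so the exceptional event contributes negligibly. Applying Eq. (10) with $n=m$ to the sites with $|\Delta(x)|\le Rm^{2/3}$ gives

$$\sum_x\mathbb P\big(Q(x)\ge N^{-10}\big)\le CNR^5\ln^2N.\tag{13}$$

Let $\mathcal A_x$ be the event that $Q(x)$ would be at least $N^{-5}$ if $\omega_x$ were set to $N^{-5}$. This event is independent of $\omega_x$. As $\omega_x$ increases, $Q(x)$ decreases and $\omega_xQ(x)$ increases. Hence

$$Q(x)\le\mathbf 1_{\mathcal A_x}+N^{-5}+\mathbf 1_{\{\omega_x<N^{-5}\}},\qquad \mathbb P(\mathcal A_x)\,\mathbb P(\omega_x\le1)\le\mathbb P\big(Q(x)\ge N^{-10}\big).$$

Also $\mathbb E\ln(1+4j/\omega_x)\le Cj\ln(1/j)$. By Eq. (13), the last term in Eq. (6) is at most $CjNR^5\ln^3N+o(1)=o(N\delta)$. Therefore

$$p\ge j\delta/w\ge cR^{-9}\delta^3.\tag{14}$$

The matching upper bound requires a set $D$ much sparser than the one used for (I). We show that it is enough to act on a thin network which the kink chains cannot afford to leave. Fix an integer $r$, on which constants may now depend. Define

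$$n_i=\big\lceil\delta^{-\frac32(1-3^{-i})}\big\rceil\quad(0\le i\le r),\qquad u_i=R\delta n_i\asymp Rn_{i-1}^{1/3}\quad(1\le i\le r).$$

Let $K$ be the set of sites $x$ for which $\mathcal K(x;n_i,u_i)$ holds for every $i=1,\dots,r$, with endpoints exactly $n_i$ levels from $x$. Let $K'$ be the same set with $2u_i$ in place of $u_i$. We take

$$D=\{x\in K:\ \omega_x\le R\delta\}.$$

The first step is to show that $D$ is cheap. For each $i\ge2$, let $\omega^{(i)}$ be $\omega$ with the levels in $(-n_{i-1},n_{i-1}]$ replaced by a fresh copy, and let $\omega^{(1)}=\omega$. The scale-$i$ events at the origin, each evaluated in its own $\omega^{(i)}$, involve disjoint variables and are independent.

Assume Eq. (9) in all these environments, and let $y,z$ be admissible endpoints at scale $i$. Decompose each of $Z(y,0)$, $Z(0,z)$ and $Z(y,z)$ at the boundaries of the resampled slab. Terms that cross the slab steeply total at most $\exp(-cn_{i-1}+CRn_i^{1/3})$, while the full sum is at least $\exp(-CR^2n_i^{1/3})$. These terms are a negligible fraction in both environments, because $n_{i-1}\ge1/\delta\gg R^2n_i^{1/3}$. Every other term changes by a factor of at most $\exp(CRn_{i-1}^{1/3})$.

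Resampling therefore changes $\ln Q_{y,z}(0)$ by at most $Cu_i$. Independence and Eq. (10) give

$$\mathbb P(0\in K')\le\prod_{i=1}^rCR^6\Big(\frac{n_{i-1}}{n_i}\Big)^{2/3}\le CR^{6r}\delta^{1-3^{-r}}.\tag{15}$$

Suppose that $0\in K$ and $\delta^5\le\omega_0\le R\delta$, and replace $\omega_0$ by an independent copy. If the copy is at most 1, each $Q_{y,z}(0)$ falls by a factor of at most $\delta^{-5}$. The new environment then has $0\in K'$, and it is independent of $\omega_0$. Thus

$$\mathbb E[\omega_0;\,0\in D]\le\delta^{10}+C(R\delta)^2\,\mathbb P(0\in K')\le CR^{6r+2}\delta^{3-3^{-r}}.\tag{16}$$

The second step is to show that the origin fails with negligible probability. Assume Eq. (9), so that $|\ln Z_N|\le2RN^{1/3}=o(\delta N)$. Let $X_0,\dots,X_N$ be a path drawn from $Q_0$. A level $l\in[n_r,N-n_r]$ is *defective at scale $i$* if one of the following holds:

(A) $|\Delta(X_{l\pm n_i}-X_l)|>Rn_i^{2/3}$ for one of the two signs;

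(B) $Q_{X_{l-n_i},X_{l+n_i}}(X_l)<e^{-u_i}$.

If $l$ is defective at no scale, then $X_l\in K$.

Cut the path into $M=\lfloor N/n_1\rfloor\approx\delta N$ stretches of $n_1$ steps. Suppose that at least $M/4$ of them contain a defective level. Then at least $M/(8r)$ contain a defect of the same type and the same scale $i$. Among these we can select $k=\lceil cN/n_i\rceil$ defective levels that are more than $2n_i$ apart.

For type (B), fix the selected levels and condition on the path outside the windows $(l-n_i,l+n_i)$. The pieces inside are independent polymers. Each has at most $n_i+1$ possible midpoints, so it is defective with probability at most $(n_i+1)e^{-u_i}$. Summing over the choice of levels gives a probability of at most

$$[N(n_i+1)e^{-u_i}]^k\le e^{-cR\delta N}.$$

For type (A), cut the path at the ends of the $k$ offending segments. The cut points and the final point can be chosen in at most $(N+1)^{4k+1}$ ways. By Eq. (9), each offending segment costs $cR^2n_i^{1/3}$. The errors from all $2k+1$ pieces total at most $R(2k+1)^{2/3}N^{1/3}\le CRkn_i^{1/3}$. After division by $Z_N$, the probability is at most $\exp(-cR^2kn_i^{1/3})$. Since $n_i^{-2/3}\ge\delta$, this too is at most $e^{-cR\delta N}$.

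Call a stretch *poor* if fewer than $R/2$ of its sites have $\omega_x\le R\delta$. On a fixed path the stretches are poor independently, each with probability at most $e^{-cR}$. At least $M/4$ are therefore poor with probability at most $2^Me^{-cRM/4}$. This event is increasing in $\omega$. By Eq. (7) and Markov's inequality, its $Q_0$-probability is at most $e^{-cR\delta N}$, barring a negligible set of environments.

Every remaining path has at least $M/3$ stretches that are not poor, contain no defective level, and lie more than $n_r$ steps from both ends. For such a path $\nu\ge RM/6$. Altogether $Q_0[2^{-\nu}]\le Ce^{-cR\delta N}$, and since $R\to\infty$ the origin does not fail. Equations (4) and (16) now give

$$p\le CR^{6r+2}\delta^{3-3^{-r}}.\tag{17}$$

Take $r$ large and then $\alpha$ small. Equations (14) and (17) give $p=\delta^{3+o(1)}$, and Eq. (8) gives $B=\delta^{2+o(1)}$. This completes the proof of (II).

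A scaling picture, which is not part of the proof, shows how this result departs from the CIC estimate. Kink chains gather on optimal routes a distance $w$ apart, and each route carries $j=Bw$ chains per unit thickness. Confinement to a width $w$ costs about $1/w$ per step. If crowding along a route costs $j^\sigma$, balancing both costs against $\delta$ gives $\zeta=1+1/\sigma$. Entropic repulsion between ordinary random walks has $\sigma=2$, which reproduces the value $3/2$ of Ref. [3]. In a compressible glass, however, a fraction of order $j$ of the columns has $\omega_x<j$. On these columns a chain would run further than the spacing between chains, so they saturate and give $\sigma=1$.

In summary, strongly pinned hard-core lines in (2+1) dimensions show a TME up to an exactly identified field. The onset of $B_\perp$ is at most linear for all the distributions covered by (I), and $\zeta=2$ for the exponential one. If the linear resistivity is proportional to $B_\perp$, as assumed in Refs. [3,5], the square-root law fitted in Ref. [4] cannot be the asymptotic law of this model. The proofs concern the strong-pinning limit, a diagonal field and on-site repulsion. They do not settle the behavior as $\delta\to0$ at fixed $t>0$, possible logarithmic corrections, or the effect of long-range interactions.

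---

[1] D. R. Nelson and V. M. Vinokur, Phys. Rev. B **48**, 13060 (1993).

[2] N. Hatano and D. R. Nelson, Phys. Rev. B **56**, 8651 (1997).

[3] T. Hwa, D. R. Nelson and V. M. Vinokur, Phys. Rev. B **48**, 1167 (1993).

[4] V. Ta Phuoc, E. Olive, R. De Sousa, A. Ruyter, L. Ammor and J. C. Soret, arXiv preprint (February 2001); see also arXiv:cond-mat/0203617.

[5] G. Refael, W. Hofstetter and D. R. Nelson, Phys. Rev. B **74**, 174520 (2006); arXiv:cond-mat/0605746.

[6] R. A. Lehrer and D. R. Nelson, arXiv:cond-mat/9806016; K. Kim and D. R. Nelson, arXiv:cond-mat/0101434; A. A. Fedorenko, arXiv:0712.0801.

[7] J. Feinberg and A. Zee, Phys. Rev. E **59**, 6433 (1999).

[8] X. Yu and M. Müller, arXiv:1306.2664.

[9] A. Schrijver, J. Combin. Theory Ser. B **72**, 122 (1998); L. Gurvits, arXiv:1106.2844.

[10] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[11] T. Seppäläinen, Ann. Probab. **40**, 19 (2012); erratum, **45**, 2056 (2017).

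[12] R. Basu, T. Seppäläinen and X. Shen, *Temporal correlation in the inverse-gamma polymer*, Commun. Math. Phys. **405** (2024), upper- and lower-tail moderate deviation bounds for the point-to-point free energy.

[13] O. Busani and T. Seppäläinen, *Non-existence of bi-infinite polymer Gibbs measures*, arXiv:2010.11279.

[14] F. Rassoul-Agha, T. Seppäläinen and X. Shen, arXiv:2305.10265.
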